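\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\title{Local times and points of increase of the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{{\sf E}}
\renewcommand{\P}{{\sf P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ls}{\lessapprox}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hdd}{\dim_{\rm H}}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
We show that the height of the KPZ fixed point at a given site, regarded as a
function of time, almost surely has a jointly continuous local time which is
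positive at every level in the interior of its range. It follows that the
height has no points of increase or decrease, and that there are no exceptional
levels for the dimension of its level sets other than the two extremes. These
analogues of the theorems of Ray and of Dvoretzky, Erd\H{o}s and Kakutani hold
for general initial data. The proof combines a martingale estimate on a tree of
time intervals with a negative correlation between the past and the future of
the stationary process.
\medskip

\noindent AMS classification numbers: 60K35, 60G17, 60J55, 28A80
\end{abstract}

\section{Introduction}

Let $X:(0,\infty)\to\R$ be continuous. We say that $X$ has a {\it continuous
local time} if there is a function $L(a,I)$, jointly continuous in $a\in\R$ and
in the ends of the compact interval $I\subset(0,\infty)$, such that
$$\int_I g(X(t))\,dt=\int_\R g(a)L(a,I)\,da$$
for all continuous $g$. A time $t$ is a {\it point of increase} of $X$ if
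$X(t-u)\le X(t)\le X(t+u)$ for all sufficiently small $u>0$, and is a {\it point
of decrease} if the reverse inequalities hold.

For Brownian motion these notions are well understood. Trotter \cite{Tr} showed
that there is a continuous local time, and Ray \cite{Ray} that
\begin{equation}\label{ray}
L(a,I)>0\quad\mbox{if and only if}\quad \min_I X<a<\max_I X .
\end{equation}
Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK} proved that there are no points of
increase; see \cite{Pe} for a short proof. Property (\ref{ray}) implies their
theorem. It is also what allows one to describe all level sets at once, as in
\cite{Perk}. Without it, uniform dimension results are confined to the levels
where the local time happens to be positive, as in the work of Monrad and Pitt
\cite{MP} on Gaussian fields. The classical proofs of (\ref{ray}) and of
non-increase depend on the Markov property of $X$.

The KPZ fixed point $h_t(x)$, constructed by Matetski, Quastel and Remenik
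\cite{MQR}, is the scaling limit of one-dimensional growth models in the
Kardar--Parisi--Zhang class. Its paths in the space variable are well
understood. Sarkar and Vir\'ag \cite{SV} showed that their increments are
locally absolutely continuous with respect to Brownian motion (see also
\cite{TS}), so the theorems above apply to them. Much less is known about
$$X(t)=h_t(x)$$
for fixed $x$. The evolution of the whole profile is Markov, but its value at
one site is only a small part of the state, and there is no comparison with a
classical process to appeal to. Known results include H\"older continuity with
every exponent below $1/3$ \cite{MQR,DOV} and laws of the iterated logarithm
\cite{DGL}. Other fractal sets of times have been analysed, namely those at
which $h_t$ has several maximisers \cite{CHHM,Dau}, and the zeros of a geodesic,
for which Ganguly and Zhang \cite{GZ} constructed a local time. As far as we
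know, it has remained undecided whether $X$ satisfies (\ref{ray}) and whether it
has points of increase.

We answer both questions. Theorem \ref{main} states that, almost surely, $X$ has
a continuous local time, which is Lipschitz in $a$ up to a logarithmic factor,
and that (\ref{ray}) holds for all $a$ and $I$ simultaneously. Corollary
\ref{noinc} deduces that $X$ has no points of increase or decrease. Corollary
\ref{dim} gives the Hausdorff dimension of the inverse image of every Borel
subset of the interior of the range.

The difficulty is to exclude random levels, and we do so by showing that a zero
of $L$ inside the range would have two incompatible properties. In Section 4 we
use the top four lines of the Airy line ensemble to show that increments of $X$
have smooth conditional densities, up to negligible errors. This takes the place
of local nondeterminism \cite{Ber}. In Section 5 we deduce that, if $L(a,I)=0$,
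then $X$ spends a time of at most $r^3\log^C(1/r)$ within distance $r$ of $a$.
A level that is crossed so economically must contain an approximate point of
increase or decrease at most scales. In Section 6 we show, by time reversal and
Harris' inequality, that a given time has this behaviour at resolution $r$ with
probability at most about $r^4$, whereas there are only about $r^{-3}$ times to
consider. These steps are carried out for Brownian initial data, and Section 7
passes to the general case.

\section{Definitions and notation}

We write $C$ and $c$ for positive constants whose values may change from line to
line. All Brownian motions and bridges have variance parameter $2$.

The {\it directed landscape} of Dauvergne, Ortmann and Vir\'ag \cite{DOV} is a
random continuous function $\cL(x,s;y,t)$, defined for $x,y\in\R$ and $s<t$. We
use the following properties.

\begin{itemize}
\item[(L1)] For $s<u<t$ we have
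$\cL(x,s;y,t)=\max_z\{\cL(x,s;z,u)+\cL(z,u;y,t)\}$. The restrictions of $\cL$
to time intervals with disjoint interiors are independent. The law of $\cL$ is
invariant under translations of space and time, and is also the law of
$\rho^{-1}\cL(\rho^2x,\rho^3s;\rho^2y,\rho^3t)$ for each $\rho>0$. See
\cite[Section 10]{DOV}.

\item[(L2)] For each $T>0$ there is a random variable $Z_T$, with
$\P(Z_T>\lambda)\le C_T\exp(-c_T\lambda^{3/2})$, such that
$$\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le Z_T(1+|x|+|y|)$$
for all $x,y$ and $0\le s<t\le T$. This is a weak form of
\cite[Corollary 10.7]{DOV}.

\item[(L3)] The function $y\mapsto\cL(y,0;0,1)$ has the law of the top line of
the parabolic Airy line ensemble $\cA_1>\cA_2>\cdots$, see \cite{DOV}. Each
$\cA_i(y)+y^2$ is stationary in $y$ and has finite moments. The ensemble has the
{\it Brownian Gibbs property} \cite[Theorem 3.1]{CH}: given its values outside
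$\{1,\ldots,k\}\times(u,v)$, the top $k$ lines on $[u,v]$ are independent
Brownian bridges between the given end values, conditioned to avoid each other
and $\cA_{k+1}$.
\end{itemize}

An {\it initial condition} is an upper semicontinuous function
$h_0:\R\to[-\infty,\infty)$, not identically $-\infty$, that is bounded above by
a multiple of $1+|y|$. By \cite{NQR}, the {\it KPZ fixed point} started from
$h_0$ may be defined by taking $s=0$ in
\begin{equation}\label{var}
h_t(x)=\sup_y\{h_s(y)+\cL(y,s;x,t)\},
\end{equation}
and by (L1) this identity then holds for all $0\le s<t$. We need three facts
about it.

\begin{itemize}
\item[(K1)] If $h_0$ is a two-sided Brownian motion independent of $\cL$, then
$h_t-h_t(0)$ is a two-sided Brownian motion for each $t$
\cite[Theorem 4.5]{MQR}.

\item[(K2)] Suppose that the rescaled initial height functions of the totally
asymmetric simple exclusion process (TASEP) converge in law to $h_0$. Then the
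rescaled height functions at any finite set of positive times converge jointly
in law to those of $h$. Both convergences are in the local Hausdorff topology on
hypographs \cite[Section 3]{MQR}.

\item[(K3)] For every initial condition and every $t>0$, the law of
$h_t-h_t(0)$ on $[-1,1]$ is absolutely continuous with respect to that of
two-sided Brownian motion \cite{SV}.
\end{itemize}

The parabola in (L2) localises the supremum in (\ref{var}).

\begin{lem}\label{loc}
Let $K\ge1$ and let $f$ satisfy $f(0)=0$ and $f(y)\le K(1+|y|)$. If $Z_1\le K$
then, for all $0<u\le1$, the value of $\sup_y\{f(y)+\cL(y,0;0,u)\}$ lies in
$[-K,3K^2]$, and is unchanged if we restrict to $|y|\le 2K+2$.
\end{lem}

\begin{proof}
The expression in braces is at least $-K$ at $y=0$. It is always at most
$2K(1+|y|)-y^2$, which is bounded by $3K^2$ and is less than $-K$ when
$|y|\ge2K+2$.
\end{proof}

\section{The stationary model}

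In Sections 3--6 we take $h_0$ to be a two-sided Brownian motion with $h_0(0)=0$,
independent of $\cL$, and write
$$X(t)=h_t(0),\qquad f_t=h_t-h_t(0).$$
Let $\cF_s$ be the sigma-field generated by $h_0$ and by $\cL$ on the time
interval $[0,s]$. By (L1), (K1) and (\ref{var}), the process $X$ has stationary
increments, and $\rho^{-1}X(\rho^3\,\cdot)$ has the same law as $X$.

Seen from a fixed time, the past and the future of $X$ are driven by opposite
initial profiles. Let $B$ be a two-sided Brownian motion and let $\cL^+,\cL^-$
be directed landscapes, all three being independent. Put $X^\pm(0)=0$ and
\begin{equation}\label{pm}
X^\pm(t)=\sup_y\{\pm B(y)+\cL^\pm(y,0;0,t)\}\qquad(t>0).
\end{equation}
Each of $X^+$ and $X^-$ has the law of $X$. The next lemma is the limiting form
of the familiar time reversal of TASEP.

\begin{lem}\label{rev}
For each $s>0$, the process
$\big(X(s+t)-X(s),\,X(s)-X(s-t)\big)_{0\le t\le s}$ has the same law as
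$\big(X^+(t),X^-(t)\big)_{0\le t\le s}$.
\end{lem}

\begin{proof}
Start TASEP from the Bernoulli product measure of density $1/2$. Its height
function $H_t$ has simple random walk increments at every time, and local maxima
flip down at rate one. The time reversal of this stationary process is TASEP
with jumps in the opposite direction, in which local minima flip up at rate one.
Hence $(H_s(0)-H_{s-t}(\cdot))_{0\le t\le s}$ has the law of
$(H_t(\cdot)-H_0(0))_{0\le t\le s}$.

We pass to the limit by (K2), first shifting all times forward by stationarity
so that they are positive. The spatial increments at each time are those of a
rescaled random walk, so are tight for locally uniform convergence. The
convergence in (K2) therefore holds in this stronger topology, in which
negation and evaluation at $0$ are continuous. Thus
$(h_s(0)-h_{s-t}(\cdot))_{0\le t\le s}$ has the finite-dimensional
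distributions of $(h_t)_{0\le t\le s}$. Its initial profile is $-f_s$, so the
pair $\big(f_s,\,X(s)-X(s-\cdot)\big)$ has the law of $(B,X^-)$. Finally,
$X(s+t)-X(s)=\sup_y\{f_s(y)+\cL(y,s;0,s+t)\}$, and the landscape after time $s$
is independent of $\cF_s$.
\end{proof}

Our estimates involve a large integer $n$, and we put $\Lambda=n^3$. We write
$x\ls y$ to mean $x\le n^Cy$. Events indexed by $n$, and possibly by other
parameters, hold {\it with overwhelming probability} (w.o.p.) if, for every $A$,
they fail with probability at most $C_A2^{-An}$, uniformly in the other
parameters. An intersection of $2^{O(n)}$ such events also holds w.o.p.

For $s\ge0$ and $\rho>0$, let $R(s,\rho)\in\cF_s$ be the event that
$|f_s(y)|\le n(\rho+|y|/\rho)$ for all $y$.

\begin{lem}\label{reg}
For each $s\ge0$ and $\rho>0$ the following hold w.o.p. The event $R(s,\rho)$
occurs. For all $0<u\le\rho^3$ we have $|X(s+u)-X(s)|\le3n^2\rho$, and the
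supremum $(\ref{var})$ for $h_{s+u}(0)$ may be restricted to
$|y|\le(2n+2)\rho^2$. Moreover, w.o.p.,
\begin{equation}\label{mod}
|X(t)-X(s)|\le\Lambda\max\{|t-s|^{1/3},4^{-n}\}
\qquad\mbox{for all }s,t\in[0,3].
\end{equation}
\end{lem}

\begin{proof}
For the first assertions we may take $s=0$ and $\rho=1$, by stationarity and
scaling. The variable $\sup_y|h_0(y)|/(1+|y|)$ has a Gaussian tail, and
$Z_1\le n$ w.o.p.\ by (L2), so Lemma \ref{loc} applies with $K=n$. To get
(\ref{mod}), use this for all $\rho=2^{-j}$ with $0\le j\le2n$ and all
$s\in\rho^3\Z\cap[0,3]$, and note that two times within $\rho^3$ of each other
lie in the same or in adjacent intervals of the grid $\rho^3\Z$.
\end{proof}

\section{Density estimates}

Resampling the top Airy line is a well-known way to control its maximum, see
\cite{CH,CHHM}. We need derivatives of the density of the maximum, and obtain
them by moving several lines at once.

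\begin{prop}\label{dens}
Let $Y\ge1$ and let $f$ be any continuous function on $[-Y,Y]$. Then
$M=\max_{|y|\le Y}\{f(y)+\cA_1(y)\}$ has a twice continuously differentiable
density $p$ with $\|p''\|_\infty\le CY^4$, where $C$ is an absolute constant.
\end{prop}

\begin{proof}
On $[-Y-1,Y+1]$ let $\tau(y)=\min\{1,Y+1-|y|\}$, and for $1\le i\le4$ put
$$\eta_i=\tfrac12\big(\cA_i(-Y)-\cA_i(-Y-1)+\cA_i(Y)-\cA_i(Y+1)\big),
\qquad Q_i=\cA_i-\eta_i\tau .$$
Put also $\eta_5=0$ and $Q_5=\cA_5$. If $\cA_i$ were a Brownian bridge on this
interval, with any end values, then $\eta_i$ would be standard normal and would
have covariance $\tau(y)$ with $\cA_i(y)$. It would therefore be independent of
$Q_i$.

Let $\zeta_i=\eta_i-\eta_{i+1}$. Apart from cases of equality, the lines are
ordered exactly when
$$\zeta_i>c_i:=\sup_{|y|<Y+1}\frac{Q_{i+1}(y)-Q_i(y)}{\tau(y)}
\qquad(1\le i\le4).$$
Let $\mathcal G$ be generated by $Q_1,\ldots,Q_4$ and the ensemble outside
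$\{1,\ldots,4\}\times(-Y-1,Y+1)$. By the Gibbs property, given $\mathcal G$, the
vector $\zeta$ has density proportional to
$G(\zeta)=\exp(-|\eta|^2/2)$ on the orthant $O=\prod_i(c_i,\infty)$. Also,
$M$ is the sum of $\eta_1=\zeta_1+\cdots+\zeta_4$ and the
$\mathcal G$-measurable variable $\max_{|y|\le Y}\{f(y)+Q_1(y)\}$.

Write $G^*=\partial_1\partial_2\partial_3\partial_4G$, so that
$|G^*|\le C(1+|\eta|)^4G$ and $G(\zeta)$ is the integral of $G^*$ over
$\prod_i(\zeta_i,\infty)$. By Fubini's theorem, for real $\xi\ne0$,
$$\Big|\int_O e^{{\rm i}\xi\eta_1}G(\zeta)\,d\zeta\Big|
=\Big|\int_O G^*(w)\prod_{j=1}^4\Big(\int_{c_j}^{w_j}e^{{\rm i}\xi z}\,dz\Big)dw\Big|
\le\frac{C}{\xi^4}\int_O(1+|\eta|)^4G(\zeta)\,d\zeta .$$
Dividing by $\int_OG$ and taking expectations gives
$$|\E e^{{\rm i}\xi M}|\le C\xi^{-4}\,\E(1+|\eta|)^4\le CY^4\xi^{-4},$$
since by (L3) the variables $\eta_i-(2Y+1)$, $1\le i\le 4$, have fourth moments
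bounded independently of $Y$. The result follows by Fourier inversion.
\end{proof}

Call $\psi$ a {\it wavelet} if it is smooth, is supported in $[-2,2]$ and
satisfies $\int\psi(z)\,dz=\int z\psi(z)\,dz=0$. For any function $\psi$ we
write $\psi_r(z)=r^{-1}\psi(z/r)$. Constants may depend on the wavelet, and only
two wavelets will be used.

\begin{cor}\label{cond}
Let $\psi$ be a wavelet, let $2^{-n}\le r\le\rho$ and let
$\rho^3\le u\le2\rho^3$. For large $n$, on the event $R(s,\rho)$,
$$\big|\E\big(\psi_r(X(s+u)-a)\mid\cF_s\big)\big|
\le Cn^4r^2\rho^{-3}\,\one\{|X(s)-a|\le\Lambda\rho\}+2^{-10n}.$$
\end{cor}

\begin{proof}
Given $\cF_s$, the increment $X(s+u)-X(s)$ has the law of $u^{1/3}M'$, where
$M'=\sup_y\{f(y)+\cL(y,0;0,1)\}$ for an independent landscape and
$f(y)=u^{-1/3}f_s(u^{2/3}y)$. On $R(s,\rho)$ we have $|f(y)|\le2n(1+|y|)$. If
$Z_1\le2n$ then, by Lemma \ref{loc}, $|M'|\le12n^2$ and $M'$ equals the maximum
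$M$ over $|y|\le4n+2$. The complementary event causes an error of at most
$Cr^{-1}\P(Z_1>2n)\le2^{-10n}$.

If $|X(s)-a|>\Lambda\rho$, then $\psi_r(X(s)+u^{1/3}M'-a)=0$ whenever
$|M'|\le12n^2$. Otherwise we replace $M'$ by $M$. By Proposition \ref{dens}, the
density of $u^{1/3}M$ has second derivative at most $Cn^4\rho^{-3}$ in modulus,
so by Taylor's theorem its integral against any translate of $\psi_r$ is at most
$Cn^4r^2\rho^{-3}$ in modulus.
\end{proof}

\section{Occupation integral estimates}

In this section $I$ denotes a compact subinterval of $[2,3]$. Writing $|\cdot|$
for Lebesgue measure, we set
$$\mu_I(a,r)=|\{t\in I:|X(t)-a|\le r\}|,\qquad
U_I(a,r)=\sup_{r'\ge r}(r')^{-3}\mu_I(a,r').$$
A single passage through $[a-r,a+r]$ takes a time of about $r^3$, so $U_I$ may
be thought of as a number of visits. The next estimate says that the visits
exhibit square root cancellation. Its decomposition into martingales, one for
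each scale, is of the kind used in L\^e's stochastic sewing lemma \cite{Le}. The
important point for us is that the bound involves the actual number of visits to
the level in question.

\begin{prop}\label{sqrt}
Let $\psi$ be a wavelet. Then w.o.p., for all $r=2^{-k}$ with $0\le k\le n$, all
$a\in\R$ and all $I$,
\begin{equation}\label{sq}
\Big|\int_I\psi_r(X(t)-a)\,dt\Big|\ls r^2\big(1+U_I(a,r)\big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
First fix $r$, $a$ and $I$, and let $g(t)=\psi_r(X(t)-a)$. Let $\cD_j$ be the
partition of $[2,3)$ into half-open intervals of length $8^{-j}$, and for
$J\in\cD_j$ let $s_J=\inf J-8^{-j}$. Define
$$g_j(t)=\E(g(t)\mid\cF_{s_J})\quad(t\in J\in\cD_j,\ 0\le j\le k),
\qquad g_{k+1}=g .$$
Then
\begin{equation}\label{tel}
\int_Ig\,dt=\int_Ig_0\,dt+\sum_{j=0}^k\sum_{J\in\cD_j}D_J,
\qquad\mbox{where } D_J=\int_{I\cap J}(g_{j+1}-g_j)\,dt .
\end{equation}
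For $J\in\cD_j$, the variable $D_J$ is $\cF_{s_J+2\cdot8^{-j}}$-measurable and
$\E(D_J\mid\cF_{s_J})=0$. So, taking alternate intervals, each inner sum splits
into two sums of martingale differences.

W.o.p., (\ref{mod}) holds and so does $R(s_J,2^{-j})$ for all $J\in\cD_j$ and
$j\le k$. Suppose that this is so. By Corollary \ref{cond}, and since
$|g|\le Cr^{-1}=Cr^28^k$, we have $|g_j|\ls r^28^j$ for $0\le j\le k+1$. In
particular $|\int_Ig_0\,dt|\ls r^2$. If $J\in\cD_j$ and
$|X(s_J)-a|>4\Lambda2^{-j}$, then $|X-a|>2\Lambda2^{-j}$ throughout
$[s_J,\sup J]$ by (\ref{mod}), so $|g_j|$ and $|g_{j+1}|$ are at most $2^{-10n}$
on $J$. Thus, w.o.p.,
$$|D_J|\le b_J:=n^Cr^2\,\one\{|X(s_J)-a|\le4\Lambda2^{-j}\}+2^{-9n}
\qquad(J\in\cD_j,\ j\le k).$$

Note that $b_J$ is $\cF_{s_J}$-measurable. Let $D_J'=D_J\one\{|D_J|\le b_J\}$
and $e_J=\E(D_J'\mid\cF_{s_J})$. We always have $|D_J|\le C2^n$, so
$\E|e_J|\le C2^n\P(|D_J|>b_J)$, and Markov's inequality shows that
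$|e_J|\le2^{-9n}$ w.o.p. For sums over alternate intervals of $\cD_j$, the
Azuma--Hoeffding inequality with predictable bounds gives
$$\P\Big(\Big|\sum(D_J'-e_J)\Big|>n\sqrt v\ \mbox{ and }\ \sum b_J^2\le v\Big)
\le2e^{-n^2/2}.$$
We apply this for each of the $O(n)$ powers $v$ of $2$ between $2^{-18n}$ and
$2^{4n}$. As $\cD_j$ has at most $8^n$ members, it follows that w.o.p.
\begin{equation}\label{level}
\Big|\sum_{J\in\cD_j}D_J\Big|\ls r^2(1+N_j)^{1/2},
\end{equation}
where $N_j$ is the number of $J\in\cD_j$ that meet $I$ and have
$|X(s_J)-a|\le4\Lambda2^{-j}$ (intervals that miss $I$ are omitted from all the
sums). All but two of these $J$ lie in $I$, and $|X-a|\le6\Lambda2^{-j}$ on each
of them by (\ref{mod}). Hence
$$N_j\le2+8^j\mu_I(a,6\Lambda2^{-j})\le2+(6\Lambda)^3U_I(a,r),$$
and (\ref{sq}) follows from (\ref{tel}) and (\ref{level}).

Therefore, w.o.p., (\ref{sq}) holds simultaneously for all the given $r$, all
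$a\in2^{-4n}\Z$ with $|a|\le2^n$, and all $I$ with ends in $2^{-3n}\Z$. For
general $I$ and $|a|\le2^n$, move $a$ to the nearest grid point and shrink $I$
to the largest grid interval it contains, which may be empty. This changes the
integral by at most $Cr^2$ and multiplies $U_I(a,r)$ by at most $8$. If
$|a|>2^n$ the integral vanishes, by (\ref{mod}).
\end{proof}

Fix a smooth even probability density $\phi$ that is supported in $[-1,1]$ and
positive on $(-1,1)$, and let
$$L_k(a,I)=\int_I\phi_{2^{-k}}(X(t)-a)\,dt .$$
Both $\psi=\phi-\phi_2$ and $\psi'$ are wavelets. Let $\Omega_n$ be the event
that (\ref{mod}), and the conclusion of Proposition \ref{sqrt} for these two
wavelets, hold with $n$ replaced by every $n'\ge n$. Then $\Omega_n$ holds
w.o.p., and almost surely it holds for all large $n$. On $\Omega_n$,
\begin{equation}\label{inc}
|L_k(a,I)-L_{k-1}(a,I)|\le\max\{k,n\}^C\,4^{-k}\big(1+U_I(a,2^{-k})\big)^{1/2}
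\qquad(k\ge1).
\end{equation}
The same bound, multiplied by $2^k$, holds for the derivative of $L_k-L_{k-1}$
with respect to $a$.

\begin{prop}\label{lt}
Almost surely, $X$ has a continuous local time on $[2,3]$, and there is a random
$K<\infty$ such that, for all $a,b$ and $I$,
\begin{equation}\label{hold}
\begin{split}
L(a,I)&\le K|I|^{2/3}\log^C(2+1/|I|),\\
|L(a,I)-L(b,I)|&\le K|a-b|\log^C(2+1/|a-b|).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Since $U_I(a,2^{-k})\le8^k|I|$, (\ref{inc}) gives
\begin{equation}\label{crude}
|L_k-L_{k-1}|\le Kk^C\big(4^{-k}+2^{-k/2}|I|^{1/2}\big).
\end{equation}
So $L_k(a,I)$ converges uniformly to a continuous function $L(a,I)$. As
$L_k(\cdot,I)$ is the convolution of the occupation measure with an approximate
identity, $L(\cdot,I)$ is the density of that measure.

If $8^{-j-1}<|I|\le8^{-j}$, then $L_j\le C4^{-j}$, and summing (\ref{crude})
over $k>j$ gives the first bound in (\ref{hold}). In particular $L$ is bounded,
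so $U_I(a,2^{-k})\le K4^k$. By (\ref{inc}) and the remark after it,
$L_k-L_{k-1}$ therefore changes by at most $Kk^C\min\{2^{-k},|a-b|\}$ between
$a$ and $b$. Summing over $k$, and noting that $L_0$ is Lipschitz, gives the
second bound.
\end{proof}

Where the local time vanishes, (\ref{inc}) bounds $U_I$ in terms of its own
square root.

\begin{prop}\label{few}
On $\Omega_n$ we have $U_I(a,2^{-n})\ls1$ for all $a$ and $I$ such that
$L(a,I)=0$.
\end{prop}

\begin{proof}
Write $U=U_I(a,2^{-n})$, which is finite. For $0\le j\le n$ and $k>j$, the
monotonicity of $\mu_I(a,\cdot)$ gives
$U_I(a,2^{-k})\le8^{k-j}U_I(a,2^{-j})\le8^{k-j}U$. Since $L_k(a,I)\to0$, it
follows from (\ref{inc}) that
$$L_j(a,I)\le\sum_{k>j}\max\{k,n\}^C4^{-k}8^{(k-j)/2}(1+U)^{1/2}
\ls4^{-j}(1+U)^{1/2}.$$
As $\phi\ge c$ on $[-\frac12,\frac12]$, we have
$\mu_I(a,2^{-j-1})\le C2^{-j}L_j(a,I)$. Hence
$r^{-3}\mu_I(a,r)\ls(1+U)^{1/2}$ for $2^{-n}\le r\le\frac12$, while
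$r^{-3}\mu_I(a,r)\le8$ for $r\ge\frac12$. Thus $U\ls(1+U)^{1/2}$, and so
$U\ls1$.
\end{proof}

\section{Crossing estimates}

We now show that no level which $X$ crosses is visited as rarely as in
Proposition \ref{few}. We begin with a one-sided bound. Its exponent is the one
suggested by the numerical work of Kallabis and Krug \cite{KK}. The use of
stationary increments to estimate such probabilities goes back to Molchan
\cite{Mol}; see also \cite{AGP}.

\begin{lem}\label{one}
For $\sigma\in\{-1,1\}$ and $0<\varepsilon<\frac12$,
$$\P\big(\sigma X(t)\ge-\varepsilon\mbox{ for all }0\le t\le1\big)
\le C\varepsilon^2\log^C(1/\varepsilon).$$
\end{lem}

\begin{proof}
We may assume that $\varepsilon=2^{-n}$ with $n$ large. We take $\sigma=1$, the
other case being identical. Let
$$S=\{t\in[2,3]:X(u)\ge X(t)-\varepsilon\mbox{ for all }u\in[t,3]\}.$$
By stationarity of increments, the probability is at most $\E|S|$. For
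$l\in\Z$, let $S_l$ be the closed set of $t\in S$ with
$l\varepsilon\le X(t)\le(l+1)\varepsilon$. If $S_l$ is non-empty, then
$X\ge(l-1)\varepsilon$ on $I=[\min S_l,3]$, so $L(a,I)=0$ for
$a=(l-2)\varepsilon$. On $\Omega_n$, Proposition \ref{few} therefore gives
$|S_l|\le\mu_I(a,3\varepsilon)\ls\varepsilon^3$, and by (\ref{mod}) at most
$C\Lambda/\varepsilon$ of the $S_l$ are non-empty. Hence
$\E|S|\le n^C\varepsilon^2+\P(\Omega_n^c)\ls\varepsilon^2$.
\end{proof}

For random walks the two sides of a point of increase are independent, and Peres
\cite{Pe} uses Harris' inequality to estimate each side. Here the two sides are
dependent, and we use Harris' inequality to show that the dependence works in
our favour. With $X^\pm$ as in (\ref{pm}), define the event
$$A^\sigma(T,\theta)=\{\sigma X^+(t)\ge-\theta\mbox{ and }
\sigma X^-(t)\ge-\theta\mbox{ for all }0\le t\le T\}.$$

\begin{lem}\label{two}
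If $\varepsilon=\theta T^{-1/3}<\frac12$, then
$\P(A^\sigma(T,\theta))\le C\varepsilon^4\log^C(1/\varepsilon)$.
\end{lem}

\begin{proof}
Fix finitely many times in $(0,T]$. Let $F^\pm$ be bounded continuous increasing
functions of the values of $\sigma X^\pm$ at these times. First restrict the
suprema in (\ref{pm}) to a finite set of $y$. The values of $B$ on this set are
increasing functions of finitely many independent increments, taken outwards
from $0$. One of $\E(F^+\mid B)$ and $\E(F^-\mid B)$ is an increasing function
of these increments, and the other is decreasing. Since $F^+$ and $F^-$ are
independent given $B$, Harris' inequality \cite{Har} gives
$$\E(F^+F^-)\le\E(F^+)\,\E(F^-).$$
Now let the finite set of $y$ increase to the rationals. Then let $F^\pm$
decrease to the indicators that all their arguments are at least $-\theta$, and
finally let the set of times increase to a dense set. We find that
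$\P(A^\sigma(T,\theta))\le\P(\sigma X\ge-\theta\mbox{ on }[0,T])^2$. Scaling and
Lemma \ref{one} complete the proof.
\end{proof}

Next we multiply these bounds over many scales. For the rest of this section
$n=m^2$, where $m$ is a large integer, and
$$\theta_i=2^{-im},\qquad\rho_i=\theta_i/(2\Lambda),\qquad T_i=\rho_i^3
\qquad(1\le i\le m).$$

\begin{lem}\label{multi}
Let $S\subseteq\{1,\ldots,m-1\}$ and let $\sigma_i\in\{-1,1\}$ for $i\in S$.
For large $m$,
$$\P\Big(\bigcap_{i\in S}A^{\sigma_i}(T_i,2\theta_{i+1})\Big)
\le\big(n^C2^{-4m}\big)^{\#S}+2^{-5n}.$$
\end{lem}

\begin{proof}
Let $Y_i=\Lambda\rho_i^2$. For $i<m$ and $|y|\le Y_i$ put $B_i(y)=B(y)-B(y^*)$,
where $y^*$ is the point of $[-Y_{i+1},Y_{i+1}]$ nearest to $y$. Define
$X_i^\pm(t)=0$ for $0\le t\le T_{i+1}$, and
$$X_i^\pm(t)=\max_{|y|\le Y_i}\{\pm B_i(y)+\cL^\pm(y,T_{i+1};0,t)\}
\qquad(T_{i+1}<t\le T_i).$$
The pair $(X_i^+,X_i^-)$ depends only on the landscapes in the time interval
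$[T_{i+1},T_i]$, and on the increments of $B$ within the two intervals where
$Y_{i+1}\le|y|\le Y_i$. These pairs are therefore independent. We claim that,
w.o.p.,
\begin{equation}\label{approx}
|X^\pm(t)-X_i^\pm(t)|\le\kappa\theta_{i+1}\qquad(0\le t\le T_i,\ 1\le i<m),
\end{equation}
where $\kappa$ is a fixed power of $n$.

It is enough to treat $X^+$. Let $h^+$ be the KPZ fixed point formed from $B$
and $\cL^+$, and write $T=T_{i+1}$. For $t\le T$ the claim follows from Lemma
\ref{reg}. By the same lemma, w.o.p.,
$$X^+(t)=\max_{|y|\le Y_i}\{h^+_T(y)+\cL^+(y,T;0,t)\}\qquad(T<t\le T_i),$$
so we need only show that $|h_T^+-B_i|\ls\rho_{i+1}$ on $[-Y_i,Y_i]$ w.o.p. For
each fixed $y$, the variable $h_T^+(y)-B(y)$ has the law of $X(T)$. So w.o.p.\
it is at most $3n^2\rho_{i+1}$ in modulus at all of the $O(\Lambda4^m)$ points
of $\rho_{i+1}^2\Z\cap[-Y_i,Y_i]$. Both $h_T^+$ and $B$ have Brownian
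increments, so w.o.p.\ they oscillate by at most $n\rho_{i+1}$ on each grid
interval that meets $[-Y_i,Y_i]$. Lastly,
$|B-B_i|\le\max_{|y|\le Y_{i+1}}|B(y)|\le n\Lambda^{1/2}\rho_{i+1}$ w.o.p. This
proves (\ref{approx}).

Let $E_i$ be the event that $\sigma_iX_i^+$ and $\sigma_iX_i^-$ are both at
least $-(\kappa+2)\theta_{i+1}$ on $[0,T_i]$. The $E_i$ are independent. Outside
the event that (\ref{approx}) fails, which has probability at most $2^{-5n}$,
$$A^{\sigma_i}(T_i,2\theta_{i+1})\subseteq E_i\subseteq
A^{\sigma_i}(T_i,(2\kappa+2)\theta_{i+1}).$$
Since $\theta_{i+1}T_i^{-1/3}=2\Lambda2^{-m}$, the second inclusion and Lemma
\ref{two} give $\P(E_i)\ls2^{-4m}$. The first inclusion then gives the result.
\end{proof}

To find a time at which these events occur, we descend through a tree of nested
crossings, a device similar to the crossing trees of \cite{JS}.

\begin{prop}\label{pos}
Almost surely, $L(a,I)>0$ for all compact intervals $I\subseteq[2,3]$ and all
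$a$ with $\min_IX<a<\max_IX$.
\end{prop}

\begin{proof}
Let $V_m$ be the event that there are a time $s\in T_m\Z\cap[2,3]$, a set
$S\subseteq\{1,\ldots,m-1\}$ with $\#S\ge9m/10$, and signs $\sigma_i$, such that
\begin{equation}\label{near}
\sigma_i\big(X(s+t)-X(s)\big)\ge-2\theta_{i+1},\qquad
\sigma_i\big(X(s)-X(s-t)\big)\ge-2\theta_{i+1}
\end{equation}
for all $i\in S$ and $0\le t\le T_i$. There are $\ls2^{3n}$ choices of $s$, and
at most $3^m$ choices of $S$ and the signs. By Lemmas \ref{rev} and
\ref{multi},
$$\P(V_m)\ls2^{3n}3^m\Big(\big(n^C2^{-4m}\big)^{9m/10}+2^{-5n}\Big)
\le2^{-n/2}$$
for large $m$. So almost surely, for all large $m$, the event $\Omega_n$ occurs
and $V_m$ does not. Fix such an outcome, and suppose that $L(a,I)=0$ for some
$I$ and some $a$ with $\min_IX<a<\max_IX$. We show that $V_m$ occurs for all
large $m$, which is a contradiction.

Call $[u,v]\subseteq I$ an {\it $i$-crossing} if
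$\{X(u),X(v)\}=\{a-\theta_i,a+\theta_i\}$ and $|X-a|<\theta_i$ on $(u,v)$.
Distinct $i$-crossings have disjoint interiors. Any subinterval of $I$ on which
$X$ takes both values $a\pm\theta_i$ contains an $i$-crossing. Thus $I$ contains
a $1$-crossing $I_1$ when $m$ is large, and for $i<m$ each $i$-crossing contains
at least one $(i+1)$-crossing. By (\ref{mod}),
\begin{equation}\label{slow}
|X(t)-X(t')|\le\theta_i/2\qquad\mbox{if }t,t'\in[0,3]\mbox{ and }|t-t'|\le T_i .
\end{equation}
Hence each $m$-crossing has length at least $T_m$. As $\theta_m=2^{-n}$,
Proposition \ref{few} shows that the number of $m$-crossings is at most
$$T_m^{-1}\mu_I(a,\theta_m)\le(2\Lambda)^3U_I(a,2^{-n})\ls1 .$$

Given $I_i$, let $I_{i+1}$ be an $(i+1)$-crossing in $I_i$ that contains the
fewest $m$-crossings. Whenever $I_i$ contains two or more $(i+1)$-crossings,
this step at least halves the number of $m$-crossings in our interval. That
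number is never zero, so this happens at most $C\log n$ times. Thus the set $S$
of those $i<m$ for which $I_{i+1}$ is the only $(i+1)$-crossing in $I_i$ has
$\#S\ge9m/10$.

Choose a time in $I_m$ at which $X=a$, and a point $s\in T_m\Z$ within $T_m$ of
it. By (\ref{slow}), $s$ is interior to $I_m$ and $|X(s)-a|\le\theta_m/2$. By
(\ref{slow}) again, $[s-T_i,s+T_i]\subseteq I_i$ for all $i<m$.

Let $i\in S$ and write $I_i=[u,v]$. Suppose that $X(u)=a-\theta_i$. Then
$X<a+\theta_{i+1}$ on $[u,s]$, since otherwise $[u,s]$ would contain an
$(i+1)$-crossing, which could not be $I_{i+1}$. In the same way
$X>a-\theta_{i+1}$ on $[s,v]$. As $|X(s)-a|<\theta_{i+1}$, we get (\ref{near})
with $\sigma_i=1$. If $X(u)=a+\theta_i$ we get (\ref{near}) with $\sigma_i=-1$.
So $V_m$ occurs.
\end{proof}

\section{Main results}

We now return to an arbitrary initial condition. The properties found above are
local in time, and this allows us to transfer them using (K3).

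\begin{theo}\label{main}
Let $h$ be the KPZ fixed point started from any initial condition, let
$x\in\R$, and let $X(t)=h_t(x)$. Almost surely, $X$ has a continuous local time
on $(0,\infty)$, and for all compact intervals $I\subset(0,\infty)$ and all
$a\in\R$,
$$L(a,I)>0\quad\mbox{if and only if}\quad\min_IX<a<\max_IX .$$
Moreover, for each compact interval $I_0\subset(0,\infty)$ there is a random
$K<\infty$ such that $(\ref{hold})$ holds for all $I\subseteq I_0$ and all
$a,b\in\R$.
\end{theo}

\begin{proof}
Call a function {\it regular} on a compact interval if it is H\"older
continuous there with every exponent below $1/3$, has a continuous local time
satisfying (\ref{hold}), and satisfies (\ref{ray}) for all subintervals $I$ and
all $a$. The `only if' part of (\ref{ray}) is automatic, because $L(\cdot,I)$
is continuous and vanishes outside the range.

Suppose that $X$ is regular on a neighbourhood of each point of a compact
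interval. Then it is regular on the whole interval. Indeed, local times add over
adjacent intervals, so only positivity needs checking. A function with a local
time has no interval of constancy, so the times with $X\ne a$ are dense. If
$X-a$ has strictly opposite signs at two times, we may therefore subdivide to
find arbitrarily short intervals between them with strictly opposite signs at
their ends. On a short enough such interval the local time at $a$ is positive.

For Brownian initial data, $X$ is almost surely regular on $[2,3]$, by
(\ref{mod}) and Propositions \ref{lt} and \ref{pos}. By stationarity of
increments and the previous paragraph, it is almost surely regular on every
compact subinterval of $(0,\infty)$.

For a general initial condition we may take $x=0$, by translation. Fix
$0<t_1<t_2$ and let $W$ be an independent two-sided Brownian motion. For
rational $q\in[t_1,t_2]$ define
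$$\tilde f_q(y)=h_q(\bar y)-h_q(0)+W(y-\bar y),\qquad
X_q(u)=\sup_y\{\tilde f_q(y)+\cL(y,q;0,q+u)\},$$
where $\bar y$ is the point of $[-1,1]$ nearest to $y$. By (K3), the law of
$\tilde f_q$ on the whole line is absolutely continuous with respect to that of
two-sided Brownian motion. Also, $\tilde f_q$ is independent of the landscape
after time $q$. Hence, almost surely, every $X_q$ is regular on all compact
subintervals of $(0,\infty)$.

By (L2) and (\ref{var}), the functions $h_q$, for $t_1\le q\le t_2$, are bounded
above by a common multiple of $1+|y|$, and are uniformly bounded below on
$[-1,1]$. So there is a random $K\ge\max\{1,Z_{t_2+1}\}$ such that both
$\tilde f_q(y)$ and $h_q(y)-h_q(0)$ are at most $K(1+|y|)$, for all $y$ and $q$.
Let $0<u<1/(5K)$. In the suprema giving $X_q(u)$ and $X(q+u)-X(q)$, the term
with $y=0$ is at least $-K$, while a term with $|y|\ge1$ is at most
$2K(1+|y|)-y^2/u<-K$. The two profiles agree on $[-1,1]$, so
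$$X(q+u)=X(q)+X_q(u)\qquad(0<u<1/(5K)).$$
The intervals $(q,q+1/(5K))$ cover $(t_1,t_2)$. Thus $X$ is regular near every
point of $(t_1,t_2)$, and we finish by letting $t_1\to0$ and $t_2\to\infty$
along sequences.
\end{proof}

The analogue of the theorem of Dvoretzky, Erd\H{o}s and Kakutani follows at
once.

\begin{cor}\label{noinc}
{\rm (Points of increase)} In the setting of Theorem $\ref{main}$, almost surely
$X$ has no point of increase and no point of decrease in $(0,\infty)$.
\end{cor}

\begin{proof}
Suppose that $t$ is such a point, and let $a=X(t)$. For small $u>0$, the level
$a$ is the maximum of $X$ on one of $[t-u,t]$ and $[t,t+u]$, and is the minimum
on the other. By Theorem \ref{main}, the local time at $a$ vanishes on both
intervals, so $L(a,[t-u,t+u])=0$. But $X$ is not constant on either interval, so
$a$ lies strictly between its minimum and maximum on $[t-u,t+u]$. This
contradicts the theorem.
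\end{proof}

The usual argument for inverse images, as in \cite{MP}, can now be applied
throughout the range.

\begin{cor}\label{dim}
{\rm (No exceptional levels)} In the setting of Theorem $\ref{main}$, almost
surely, for all compact intervals $I\subset(0,\infty)$ and all non-empty Borel
sets $F\subseteq(\min_IX,\max_IX)$,
$$\hdd\{t\in I:X(t)\in F\}=\frac{2+\hdd F}{3}.$$
\end{cor}

\begin{proof}
Let $\varepsilon>0$ and let $V$ be an interval of small length $\rho$. Divide
$I$ into intervals of length about $\rho^3$. On any of these that meets
$X^{-1}(V)$, H\"older continuity keeps $X$ within $\rho^{1-\varepsilon}$ of $V$.
Since $L(\cdot,I)$ is bounded, there are $O(\rho^{-2-\varepsilon})$ such
intervals. Applying this to covers of $F$ gives the upper bound.

For the lower bound, let $\gamma=0$ or $0<\gamma<\hdd F$. Take a probability
measure $\nu$ on $F$ with $\nu(V)=O(|V|^\gamma)$ for all intervals $V$, using a
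point mass or Frostman's lemma respectively. For each $a$, the interval function
$L(a,\cdot)$ defines a measure carried by $X^{-1}(a)$. So
$\lambda(J)=\int L(a,J)\,d\nu(a)$ defines a measure on $I$ carried by
$X^{-1}(F)$, and it is non-zero by Theorem \ref{main}. By (\ref{hold}) and
H\"older continuity, for intervals $J\subseteq I$,
$$\lambda(J)\le\nu(X(J))\sup_aL(a,J)=O\big(|J|^{(2+\gamma)/3-\varepsilon}\big).$$
The mass distribution principle now gives the lower bound.
\end{proof}

\section{Further remarks}

(1) At the two extreme levels the local time vanishes. Proposition \ref{few} and
(\ref{mod}) show that the corresponding level sets meet only $O(n^C)$ grid
intervals of length $8^{-n}$, and this passes to general initial data as in
Theorem \ref{main}. So, almost surely, every non-empty level set of $X$ on every
compact interval in $(0,\infty)$ has dimension $0$ or $2/3$, according as the
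level is extreme or not.

(2) We have not tried to optimise the powers of the logarithms. Most of the loss
comes from requiring the profile to be well behaved at all times and scales at
once. Finding the exact moduli of continuity in (\ref{hold}) would need a more
careful treatment of the rare rough profiles.

(3) The site $x$ is fixed in Theorem \ref{main}, and we do not know whether there
are random sites at which the height has a point of increase. At height
resolution $\varepsilon$, a unit square of space-time contains about
$\varepsilon^{-5}$ boxes of sides $\varepsilon^2$ and $\varepsilon^3$. The bound
of about $\varepsilon^4$ in Lemma \ref{two} is therefore too weak to exclude
such sites, and one would first need the true exponent in that lemma.

\begin{thebibliography}{99}

\bibitem{AGP} F. Aurzada, N. Guillotin-Plantard and F. P\`ene. Persistence
probabilities for stationary increment processes, {\em Stochastic Process.
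Appl.} {\bf 128} (2018) 1750--1771.

\bibitem{Ber} S.M. Berman. Local nondeterminism and local times of Gaussian
processes, {\em Indiana Univ. Math. J.} {\bf 23} (1973) 69--94.

\bibitem{CH} I. Corwin and A. Hammond. Brownian Gibbs property for Airy line
ensembles, {\em Invent. Math.} {\bf 195} (2014) 441--508.

\bibitem{CHHM} I. Corwin, A. Hammond, M. Hegde and K. Matetski. Exceptional
times when the KPZ fixed point violates Johansson's conjecture on maximizer
uniqueness, arXiv:2101.04205.

\bibitem{DGL} S. Das, P. Ghosal and Y. Lin. Long and short time laws of iterated
logarithms for the KPZ fixed point, arXiv:2207.04162.

\bibitem{Dau} D. Dauvergne. Non-uniqueness times for the maximizer of the KPZ
fixed point, arXiv:2202.01700.

\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape,
{\em Acta Math.} {\bf 229} (2022) 201--285.

\bibitem{DEK} A. Dvoretzky, P. Erd\H{o}s and S. Kakutani. Nonincrease everywhere
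of the Brownian motion process, {\em Proc. Fourth Berkeley Symp. Math. Statist.
Probab.} {\bf II} (1961) 103--116.

\bibitem{GZ} S. Ganguly and L. Zhang. Fractal geometry of the space-time
difference profile in the directed landscape via construction of geodesic local
times, arXiv:2204.01674.

\bibitem{Har} T.E. Harris. A lower bound for the critical probability in a
certain percolation process, {\em Proc. Cambridge Philos. Soc.} {\bf 56} (1960)
13--20.

\bibitem{JS} O.D. Jones and Y. Shen. Estimating the Hurst index of a
self-similar process via the crossing tree, {\em IEEE Signal Process. Lett.}
{\bf 11} (2004) 416--419.

\bibitem{KK} H. Kallabis and J. Krug. Persistence of Kardar--Parisi--Zhang
interfaces, {\em Europhys. Lett.} {\bf 45} (1999) 20--25.

\bibitem{Le} K. L\^e. A stochastic sewing lemma and applications, {\em Electron.
J. Probab.} {\bf 25} (2020) paper 38.

\bibitem{MQR} K. Matetski, J. Quastel and D. Remenik. The KPZ fixed point,
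{\em Acta Math.} {\bf 227} (2021) 115--203.

\bibitem{Mol} G.M. Molchan. Maximum of a fractional Brownian motion:
probabilities of small values, {\em Commun. Math. Phys.} {\bf 205} (1999)
97--111.

\bibitem{MP} D. Monrad and L.D. Pitt. Local nondeterminism and Hausdorff
dimension, in {\em Seminar on Stochastic Processes 1986}, 163--189
(Birkh\"auser, 1987).

\bibitem{NQR} M. Nica, J. Quastel and D. Remenik. One-sided reflected Brownian
motions and the KPZ fixed point, {\em Forum Math. Sigma} {\bf 8} (2020) e63.

\bibitem{Pe} Y. Peres. Points of increase for random walks, {\em Israel J.
Math.} {\bf 95} (1996) 341--347.

\bibitem{Perk} E. Perkins. The exact Hausdorff measure of the level sets of
Brownian motion, {\em Z. Wahrsch. Verw. Gebiete} {\bf 58} (1981) 373--388.

\bibitem{Ray} D. Ray. Sojourn times of diffusion processes, {\em Illinois J.
Math.} {\bf 7} (1963) 615--630.

\bibitem{SV} S. Sarkar and B. Vir\'ag. Brownian absolute continuity of the KPZ
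fixed point with arbitrary initial condition, {\em Ann. Probab.} {\bf 49} (2021)
1718--1737.

\bibitem{TS} P. Tassopoulos and S. Sarkar. The KPZ fixed point and Brownian
motion share the same null sets, arXiv:2604.03358.

\bibitem{Tr} H.F. Trotter. A property of Brownian motion paths, {\em Illinois J.
Math.} {\bf 2} (1958) 425--433.

\end{thebibliography}
\end{document}
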